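\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newproof{pf}{Proof}
\newproof{pfmain}{Proof of Theorem~\ref{full}}
\newproof{pfweil}{Proof of Lemma~\ref{weil}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Eigenvalue Bound for the Graphs $D(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moorhouse, Sun and Williford proved that every eigenvalue $\lambda\neq\pm q$ of the graph $D(4,q)$
satisfies $|\lambda|\leqslant2\sqrt q$. We give a short proof which is the same for all prime powers~$q$.
A Fourier transform and one polynomial identity reduce the theorem to Weil's bound for a single type of
character sum, and we prove that bound by counting monomials. No nonabelian representations,
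Galois rings, algebraic geometry or automorphic forms are needed. The argument also yields the whole
spectrum.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{introduction}

The {\em eigenvalues\/} of a finite graph are those of its adjacency matrix. For a connected $q$-regular
graph the largest is $q$, and the second largest, $\lambda_2$, controls expansion; the graph is called
{\em Ramanujan\/} when $\lambda_2\leqslant2\sqrt{q-1}$.

For $k\geqslant2$ and a prime power $q$, Lazebnik and Ustimenko~\cite{LU} constructed a $q$-regular
bipartite graph $D(k,q)$ of order $2q^k$. Its components $CD(k,q)$ are exceptionally dense for their
girth; see the survey~\cite{LW}. Ustimenko's conjecture asserts that they satisfy
$\lambda_2\leqslant2\sqrt q$. For $k=2,3$ this can be read from the spectra in~\cite{LLW}. The case $k=4$,
the first in which the graphs can fail to be Ramanujan, is the main result of~\cite{MSW}:

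\begin{theorem}[Moorhouse, Sun and Williford]\label{main}
For every prime power $q$, we have $\lambda_2(CD(4,q))\leqslant2\sqrt q$.
\end{theorem}

The proof in~\cite{MSW} passes to the point collinearity graph, identifies it as a Cayley graph, and
finds all irreducible representations of the group, which is nonabelian for odd~$q$. It treats even $q$
separately, and divides odd $q$ into three cases according to the residue mod~3. Two of these cases
quote Weil's bound~\cite{W}, and the third quotes its analogue for Galois rings~\cite{KHC}.
Gupta and Taranchuk~\cite{GT} extended the method to $k=5,6$ with $q$ odd, relying on~\cite{MSW} for the
eigenvalues inherited from $D(4,q)$. A recent preprint of Yang, Cai, Zhang and Sun~\cite{YCZS} proves the
conjecture for all $k$ and $q$, using quotients of Bruhat--Tits trees and Drinfeld's
Ramanujan--Petersson theorem for function fields.

Our proof of Theorem~\ref{main} occupies Sections~\ref{graphs}--\ref{bound}. It splits the incidence
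matrix into $q\times q$ blocks, and obtains the singular vectors of the essential blocks from one
identity, valid in every characteristic. The only estimate required is a case of Weil's bound. A reader
may take this as known, as in~\cite{MSW}; but we prove it in Section~\ref{weil_proof}, so that the entire
argument rests on linear algebra and basic facts about finite fields and abelian groups.
Section~\ref{exact}, which is not needed for the theorem, recovers the full spectrum.

Several ingredients are borrowed. The coordinates in Section~\ref{graphs} are those of
\cite[Lemma~2.1]{GT}, and decomposing an abelian cover by characters is standard; see e.g.~\cite{GoH}.
The blocks $U_{(a,b,0)}$ occur in \cite[Sec.6]{MSW}, where they are extracted from the nonabelian
representations and turned into convolutions by completing a cube. Our identity~(\ref{identity}) replaces
that step without dividing by~3. Character sums over linear polynomials were applied to graph spectra by
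Chung~\cite{C} and Li~\cite{L}. Section~\ref{weil_proof} is Bombieri's version~\cite{B} of Stepanov's
method~\cite{S}, with the theory of curves replaced by a count of monomials in the spirit of the
footprint bound~\cite{GeH}.

\section{The Graphs $D(4,q)$ and their Incidence Matrices}\label{graphs}

Let $F=\F_q$ have characteristic $p$. The vertices of $D(4,q)$ are the {\em points\/}
$(p_1,p_2,p_3,p_4)$ and the {\em lines\/} $(\ell_1,\ell_2,\ell_3,\ell_4)$, forming two copies of $F^4$.
A point and a line are adjacent when
\[p_2+\ell_2=p_1\ell_1,\qquad p_3+\ell_3=p_1\ell_2,\qquad p_4+\ell_4=p_2\ell_1.\]
The spectrum of a component is contained in that of the whole graph, so Theorem~\ref{main} follows from
the more precise statement below.

\begin{theorem}[{\cite[Theorem~2.3]{MSW}}]\label{full}
After one copy each of $q$ and $-q$ is removed from the spectrum of $D(4,q)$, all remaining eigenvalues
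have absolute value at most $2\sqrt q$. The multiplicity of each of $\pm q$ is $4$ for $q\in\{2,4\}$,
and $1$ otherwise.
\end{theorem}

The eigenvalues of $D(4,q)$ are the numbers $\pm\sigma$, where $\sigma$ runs over the singular values of
the $q^4\times q^4$ point-line incidence matrix $B_1$. Let $tr:F\to\F_p$ be the trace, and put
$\psi(t)=e^{2\pi i\,tr(t)/p}$.

\begin{lemma}\label{blocks}
Counted with multiplicity, the singular values of $B_1$ are those of the $q^3$ matrices
\[U_w=\bigl[\psi(ax^2y+bxy^2+cxy)\bigr]_{x,y\in F}\,,\qquad w=(a,b,c)\in F^3.\]
\end{lemma}

\begin{pf}
Relabel points and lines bijectively by elements of $F\times F^3$, setting
\[(x,u)=\bigl(p_1,(p_3+p_1p_2,\,p_4,\,p_2)\bigr),\qquad
(y,v)=\bigl(\ell_1,(\ell_3,\,\ell_4+\ell_1\ell_2,\,\ell_2)\bigr).\]
Adjacency now reads $u+v=(x^2y,xy^2,xy)$. So for $f\in\C^F$, the matrix $B_1$ sends the function
$f(y)\psi(w\cdot v)$ on lines to the function $(U_wf)(x)\psi(-w\cdot u)$ on points. The characters of
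$F^3$ are orthogonal and of equal norm; hence in suitable orthonormal bases, $B_1$ is the direct sum of
the~$U_w$.\qed
\end{pf}

\section{Background on Character Sums}\label{background}

Let $G$ be the multiplicative group of all elements $g=1+g_1T+g_2T^2+g_3T^3$ of the ring $F[T]/(T^4)$.
It is abelian of order $q^3$. The elements $1+sT^2+tT^3$ form a subgroup $H$ of index $q$, in which
multiplication is addition of the pairs $(s,t)$. For a character $\chi$ of $G$, define
\[h_\chi(x)=\chi(1+xT)\quad(x\in F),\qquad\varepsilon_\chi=\sum_{x\in F}h_\chi(x).\]

\begin{lemma}[Weil]\label{weil}
If $\chi$ is nontrivial, then $|\varepsilon_\chi|\leqslant2\sqrt q$.
\end{lemma}

This is a classical consequence of the Riemann hypothesis for curves; cf.~\cite{W,L}. The direct proof
in Section~\ref{weil_proof} makes no use of the graphs.

\section{The Eigenvalue Bound}\label{bound}

\begin{lemma}\label{norm}
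If $w=(a,b,c)\neq0$, then every singular value of $U_w$ is at most $2\sqrt q$.
\end{lemma}

\begin{pf}
Suppose $ab=0$. Transposing if necessary, we may assume $b=0$. The $(x,x')$-entry of $U_wU_w^*$ is then
$q$ if $ax^2+cx=ax'^2+cx'$, and $0$ otherwise. Each row has at most two nonzero entries, so the
eigenvalues of $U_wU_w^*$ are at most~$2q$.

Suppose $ab\neq0$. The column permutation $y\mapsto ay/b$ replaces both $a$ and $b$ by $a^2/b$ (and $c$
by $ac/b$), so we may assume $a=b$. In $G$ we have
\begin{equation}\label{identity}
(1+xT)(1+yT)=\bigl(1+(x+y)T\bigr)\bigl(1+xyT^2-(x^2y+xy^2)T^3\bigr).
\end{equation}
The nontrivial character $1+sT^2+tT^3\mapsto\psi(cs-at)$ of $H$ has $q$ extensions $\chi$ to~$G$.
Applying any one of them to (\ref{identity}) gives
\[U_w(x,y)=h_\chi(x)\,h_\chi(y)\,\overline{h_\chi(x+y)},\qquad\hbox{whence}\qquad
U_w\overline{h_\chi}=\overline{\varepsilon_\chi}\,h_\chi.\]
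Two distinct extensions differ by a factor $g\mapsto\psi(rg_1)$ with $0\neq r\in F$. The $q$ vectors
$h_\chi$ therefore form an orthogonal basis of $\C^F$, as do their conjugates, and all have norm
$\sqrt q$. So the singular values of $U_w$ are the $q$ numbers $|\varepsilon_\chi|$, and
Lemma~\ref{weil} applies.\qed
\end{pf}

\begin{pfmain}
The block $U_0$ is the all-ones matrix $J$, with singular values $q,0,\ldots,0$. Lemmas~\ref{blocks}
and~\ref{norm} now give the first assertion, and with it Theorem~\ref{main}. They also give the second
assertion for $q\geqslant5$, since then $2\sqrt q<q$.

For $q\leqslant4$, note that the squared singular values of $U_w$ sum to $q^2$. Thus $q$ occurs among
the singular values (once) iff $U_w$ has rank~1. As row $0$ and column $0$ consist of ones, this means
$U_w=J$. For $q=2$ the condition is $a+b+c=0$, and for $q=3$ it is $w=0$. For $q=4$ we have
$\psi(bxy^2)=\psi(b^2x^2y)$, so it is $a=b^2$, $c=0$. There are $4$, $1$ and $4$ solutions
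respectively.\qed
\end{pfmain}

\section{An Elementary Proof of the Character Sum Bound}\label{weil_proof}

Here $q$ is fixed, and implied constants may depend on it. For $g\in G$, let $\nu_n(g)$ be the number of
$x\in\F_{q^n}$ satisfying
\begin{equation}\label{normeq}
(1+xT)(1+x^qT)\cdots(1+x^{q^{n-1}}T)\equiv g\pmod{T^4}.
\end{equation}
The product always has coefficients in $F$, so $\sum_g\nu_n(g)=q^n$.

\begin{lemma}\label{count}
For each $g\in G$, we have $\nu_{2m}(g)=q^{2m-3}+O(q^m)$ as $m\to\infty$.
\end{lemma}

\begin{pf}
Put $Q=q^m$. The $q^3$ numbers $\nu_{2m}(g)$ sum to $Q^2$, so it suffices to prove the upper bound
$q^3\nu_{2m}(g)\leqslant Q^2+O(Q)$ for each~$g$.

Let $K$ be an algebraic closure of $F$. Let $Z$ consist of all $(x,y_1,y_2,y_3)\in K^4$ such that $x$ is
counted by $\nu_{2m}(g)$ and
\begin{equation}\label{curve}
y_i^q=y_i+xy_{i-1}\qquad(i=1,2,3),
\end{equation}
where $y_0=1$. Each equation in turn has $q$ distinct roots $y_i$, so $|Z|=q^3\nu_{2m}(g)$. By
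(\ref{curve}), raising the coefficients of $1+y_1T+y_2T^2+y_3T^3$ to the $q$-th power multiplies it by
$1+xT$ modulo $T^4$. Iterating $2m$ times and using (\ref{normeq}), we find that on $Z$,
\begin{equation}\label{frobenius}
x^{Q^2}=x,\qquad y_i^{Q^2}=y_i+g_1y_{i-1}+\cdots+g_iy_0.
\end{equation}

Give $x,y_1,y_2,y_3$ the weights $q^3$, $q^2$, $q^2+q$, $q^2+q+1$, so that $y_i^q$ and $xy_{i-1}$ have
equal weight. Let $V_k$ be the space of functions $Z\to K$ spanned by the monomials of weight at
most~$k$, with $V_{-1}=0$. We claim that
\begin{equation}\label{step}
V_k=V_{k-1}+K\mu\qquad\hbox{for any monomial $\mu$ of weight $k$.}
\end{equation}
Indeed, by (\ref{curve}), replacing a factor $y_i^q$ of $\mu$ by $xy_{i-1}$ preserves its weight and its
class modulo $V_{k-1}$, and lowers its total degree in the $y_i$. Repeating this, we reach a monomial
$x^{e_0}y_1^{e_1}y_2^{e_2}y_3^{e_3}$ with $e_1,e_2,e_3<q$. This monomial depends only on $k$, since the
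residues of $k$ modulo $q,q^2,q^3$ determine $e_3,e_2,e_1$ in turn. This proves (\ref{step}); in
particular $\dim V_k\leqslant k+1$.

Since $q^2$ and $q^2+q+1$ are coprime, there is an integer $d\geqslant1$, depending only on $q$, such that
every $i\geqslant d$ is the weight of some monomial $\mu_i$. Consider the $Q(Q+d+1)$ monomials
\[\mu_i\mu_j^Q,\qquad d\leqslant i<Q+d,\quad d\leqslant j\leqslant Q+2d.\]
Their weights $i+Qj$ are distinct, and are at most $Q^2+O(Q)$. By (\ref{frobenius}) we have
$\mu_j^{Q^2}\in V_j$, and so
\[(\mu_i\mu_j^Q)^Q\in V_{Qi+j}\subseteq V_{Q(Q+d)+2d}.\]
Once $Q>2d+1$, the last space has dimension less than $Q(Q+d+1)$, so these $Q$-th powers are linearly
dependent. Taking $Q$-th roots, which is an automorphism of $K$, we see that the $\mu_i\mu_j^Q$ are
themselves dependent as functions on~$Z$.

The heaviest monomial $\mu$ occurring in such a dependence has weight $k\leqslant Q^2+O(Q)$ and lies in
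$V_{k-1}$. For all $l\geqslant d$ we then have $\mu\mu_l\in V_{k+l-1}$, so $V_{k+l}=V_{k+l-1}$ by
(\ref{step}). Thus $V_{k+d-1}$ contains all polynomial functions on $Z$. Every function on a finite subset
of $K^4$ is polynomial, so
\[|Z|=\dim V_{k+d-1}\leqslant k+d\leqslant Q^2+O(Q),\]
as required.\qed
\end{pf}

The remaining step is the standard $L$-function argument; cf.~\cite{H,W}.

\begin{pfweil}
For monic $f\in F[X]$, put $\chi(f)=\chi\bigl(T^{\deg f}f(1/T)\bigr)$, reading the argument modulo $T^4$.
This function is completely multiplicative. Monic polynomials of a given degree $n\geqslant3$ represent
all elements of $G$ equally often, so their values $\chi(f)$ sum to zero. Hence for some
$\alpha,\beta\in\C$,
\[\prod_P\bigl(1-\chi(P)z^{\deg P}\bigr)^{-1}=\sum_f\chi(f)z^{\deg f}=(1-\alpha z)(1-\beta z),\]
where $P$ runs over the monic irreducibles. The coefficient of $z$ gives
$\varepsilon_\chi=-\alpha-\beta$. Logarithmic differentiation gives
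\[-\alpha^n-\beta^n=\sum_{\deg P\,\mid\,n}(\deg P)\,\chi(P)^{n/\deg P}=\sum_{g\in G}\nu_n(g)\chi(g),\]
the second equality coming from grouping the elements $x\in\F_{q^n}$ by the minimal polynomial $P$
of~$-x$. As $\sum_g\chi(g)=0$, Lemma~\ref{count} yields $\alpha^{2m}+\beta^{2m}=O(q^m)$. Therefore
\[\sum_{m\geqslant0}(\alpha^{2m}+\beta^{2m})z^m=\frac1{1-\alpha^2z}+\frac1{1-\beta^2z}\]
has no pole in the disc $|z|<1/q$. It follows that $|\alpha|,|\beta|\leqslant\sqrt q$, and
$|\varepsilon_\chi|\leqslant2\sqrt q$.\qed
\end{pfweil}

\section{Exact Spectra}\label{exact}

In~\cite{MSW} the spectrum is recorded by the characteristic polynomial $\phi(z)$ of $B_1B_1^T-qI$, the
adjacency matrix of the point collinearity graph. Its roots are the numbers $\sigma^2-q$, so we can
find it by sorting the blocks $U_w$. Let $\mathcal X$ be the set of the $q(q-1)$ characters of $G$ which
are trivial on $1+FT^2$ and nontrivial on $1+FT^3$.

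\begin{theorem}[{cf.\ \cite[Theorems~2.2 and~5.1]{MSW}}]\label{spectrum}
\leavevmode
\begin{itemize}
\item[(i)]For odd $q$,
\begin{align*}
\phi(z)={}&\bigl(z-q(q-1)\bigr)(z-q)^{q(q-1)^2}z^{3q(q-1)}(z+q)^{(q-1)(q^2-q+1)}\\
&\times\prod_{\chi\in\mathcal X}(z+q-\varepsilon_\chi^2)^{q(q-1)}.
\end{align*}
Each of these $\varepsilon_\chi$ belongs to $\Z\bigl[2\cos\frac{2\pi}r\bigr]$, where $r=p$ for
$p\geqslant5$ and $r=9$ for $p=3$.
\item[(ii)]For even $q$,
\begin{align*}
\phi(z)={}&\bigl(z-q(q-1)\bigr)(z-3q)^{q(q-1)^2(q-2)/24}(z-q)^{q(q-1)^2(q+4)/4}\\
&\times z^{q(q-1)(q^2+8)/3}(z+q)^{q-1+3q(q-1)^2(q+2)/8}.
\end{align*}
\end{itemize}
\end{theorem}

\begin{pf}
In both cases $U_0$ contributes $\bigl(z-q(q-1)\bigr)(z+q)^{q-1}$.

(i) We use the descriptions in the proof of Lemma~\ref{norm}. Each of the $q-1$ blocks with $a=b=0\neq c$
contributes $z^q$. A quadratic polynomial has one fibre of size~1 and $\frac12(q-1)$ of size~2, so each of
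the $2q(q-1)$ blocks with exactly one of $a,b$ nonzero contributes $z(z^2-q^2)^{(q-1)/2}$.

If $ab\neq0$, the row permutation $x\mapsto x-c/(2a)$ removes the term $cxy$, at the cost of multiplying
columns by roots of unity. So $U_w$ has the singular values of $U_{(a',a',0)}$ with $a'=a^2/b$, and each
$a'\neq0$ arises $q(q-1)$ times. The characters belonging to the blocks $U_{(a',a',0)}$ are those
of~$\mathcal X$, each occurring once. They satisfy $h_\chi(x)h_\chi(-x)=\chi(1-x^2T^2)=1$; also
$h_\chi(x)^r=1$, because $(1+xT)^r=1$ in $G$. Pairing $x$ with $-x$ shows that $\varepsilon_\chi$ is real
and lies in the stated ring.

(ii) Since $\psi(t)=\psi(t^2)$, we have $U_w(x,y)=\psi\bigl(f(x)y^2\bigr)$ for the additive polynomial
$f(x)=a^2x^4+c^2x^2+bx$. If $f$ has $\kappa$ roots in $F$, then $U_wU_w^*$ has the eigenvalue $\kappa q$
with multiplicity $q/\kappa$, and its other eigenvalues vanish. For $w\neq0$ we have
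$\kappa\in\{1,2,4\}$; let $n_\kappa$ count the nonzero $w$ of each kind. A polynomial with $\kappa=4$ is
specified by its leading coefficient and a two-dimensional $\F_2$-subspace of $F$, so
$n_4=\frac16(q-1)^2(q-2)$. Counting pairs of a nonzero $w$ and a nonzero root gives
$n_2+3n_4=(q-1)(q^2-1)$. Hence $n_2=\frac12(q-1)^2(q+4)$ and
$n_1=q^3-1-n_2-n_4=\frac13(q-1)(q^2+8)$, and the formula follows.\qed
\end{pf}

Part (ii) corrects a slip in the January 2017 version of \cite[Theorem~5.1]{MSW}, where our factor
$(z+q)^{q-1}$ appears as $z^{q-1}$; the eigenvalue bound is unaffected. For $p\geqslant5$ the truncated
logarithm identifies $G$ with the additive group $F^3$, and the $\varepsilon_\chi$ in (i) become the cubic
sums $\sum_x\psi(ax^3+cx)$ with $a\neq0$. Which of these coincide when $q=p$ is a separate question, for
which see \cite[Sec.7]{MSW}. Since all these sums are eigenvalues of $D(4,q)$, Theorem~\ref{full} implies
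Weil's bound for them; so every proof of the theorem must either quote or establish an estimate of that
strength.

\end{document}
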